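\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^{n+1}}
\newcommand{\Db}{\overline{D}}

\begin{document}

\title[Symmetry and constant higher order mean curvature]
{A short proof of the symmetry theorem for hypersurfaces with constant higher order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Al\'\i as, de Lira and Malacarne states that a compact embedded hypersurface of a space form with nonzero constant $r$-mean curvature, $r\geq2$, inherits the symmetries of its convex planar boundary. We give one short argument for the three space forms, which uses no flux formula, general position or surgery. It proves the Euclidean and spherical statements in full, and the characterization of spherical caps in all three spaces. In hyperbolic space it gives symmetry for horoconvex boundaries. A counterexample shows that the original hyperbolic statement, which assumes only strict convexity, is false.
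\end{abstract}

\maketitle

\section{Introduction}

Which compact surfaces of constant mean curvature in $\R^3$ span a circle? Besides the flat disc and the spherical caps, there are the immersed examples of higher genus due to Kapouleas \cite{Ka}. It was recently shown that there are no further immersed discs \cite{Es,MN}. For embedded surfaces the question is still open, and it amounts to asking whether the surface inherits the symmetries of its boundary.

Koiso \cite{Ko} proved that it does if the surface avoids the exterior of the circle in its plane. Brito, S\'a Earp, Meeks and Rosenberg \cite{BEMR} assumed instead that the surface is transverse to that plane along the boundary. Their method was carried over to the higher order mean curvatures $H_r$ by Rosenberg \cite{Ro}, and to hyperbolic space by Nelli and Rosenberg \cite{NR}. Al\'\i as and Malacarne \cite{AM} then found that transversality is automatic when $r\geq2$. This led to the symmetry theorem of Al\'\i as, de Lira and Malacarne for the three space forms \cite[Theorems 7.1, 10.1 and 11.1]{ALM}.

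We will prove the following (Theorems \ref{oneside}, \ref{euclid}, \ref{hyper}, \ref{sphere} and Corollary \ref{caps}). As in the proofs of \cite{ALM}, a \emph{symmetry} is a reflection in a totally geodesic hypersurface perpendicular to the one containing the boundary, and a \emph{spherical cap} is a geodesic ball of a totally umbilic hypersurface.

\medskip
{\itshape
Let $M$ be a compact connected embedded hypersurface of $\Rn$, of $\Hn$, or of an open hemisphere of $\Sn$, whose boundary $\Sigma$ is a convex hypersurface of a totally geodesic hypersurface $P$. Suppose that $H_r$ is a nonzero constant for some $2\leq r\leq n$. Then $M\setminus\Sigma$ lies on one side of $P$, and $M$ has all the symmetries of $\Sigma$ in each of these cases:
\begin{itemize}
\item the ambient space is $\Rn$ and $\Sigma$ is strictly convex;
\item the ambient space is $\Hn$ and $\Sigma$ is horoconvex;
\item the ambient space is $\Sn$.
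\end{itemize}
If $\Sigma$ is a geodesic sphere, then $M$ is a spherical cap.\par}
\medskip

The first case is \cite[Theorem 7.1]{ALM}. The third is \cite[Theorem 11.1]{ALM} without its hypothesis on a focal point. The second is weaker than \cite[Theorem 10.1]{ALM}, where $\Sigma$ is only required to be strictly convex. That statement, however, is false (Theorem \ref{counter}):

\medskip
{\itshape
For $2\leq r\leq n-1$ there is an embedded disc in $\Hn$ with constant $H_r>0$ which lacks a symmetry of its strictly convex planar boundary.\par}
\medskip

\noindent
We do not decide whether strict convexity suffices in $\Hn$ when $r=n$. The counterexample occupies the last section, and nothing else depends on it.

The proofs in \cite{ALM} compute all the Newton transformations along $\Sigma$, put $M$ in general position, and exclude the components of $M\cap P$ according to their homology classes. The Euclidean case is reduced to \cite[Theorem 7.3]{Ro}, and the spherical case needs a flux formula, a surgery and several separate reflection arguments. Here we remove from the ambient space the convex body $\Db\subset P$ bounded by $\Sigma$. What is left is simply connected, so the piece of $M$ adjacent to $\Sigma$ bounds a domain in it, however $M$ meets $P$. A trace inequality shows that this domain has a convex edge along $\Sigma$. Reflection in mirrors that miss $\Db$ can never be stopped by such an edge, and this confines $M$ to one side of $P$. The same reflection lemma then gives the symmetry. The only analytic tools are G\aa rding's cone and the maximum principle.

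Several ingredients are borrowed. Section \ref{reflection} is a form of Alexandrov's method \cite{Al}. Cutting $M$ along $D$ goes back to \cite{BEMR}, and reflection in all the mirrors that miss a convex set is familiar from Chow and Gulliver \cite{CG}. The use of the first Newton transformation to control $M\cap P$, and the initial rotation of mirrors in the sphere, come from \cite{AM,ALM}. The same positivity underlies the slicing arguments of \cite{YZ,AB} for closed immersed hypersurfaces; see also \cite{Gr}. Horoconvexity is the customary hypothesis in $\mathbb{H}^n\times\R$ \cite{ES}, and convex hyperbolic domains are known to violate other Euclidean theorems \cite{BCN,BR}.

\section{Preliminaries}

We realize $\Rn$, $\Hn$ and $\Sn$ in $\R^{n+2}$, with coordinates $x_0,\dots,x_{n+1}$, as the hyperplane $x_0=1$, the upper unit hyperboloid and the unit sphere. We take $P=\{x_{n+1}=0\}$, and \emph{above $P$} means $x_{n+1}>0$. Let $U$ be the whole space in the first two cases, and an open hemisphere in the third.

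Until the last section, $M\subset U$ is a smooth compact connected orientable embedded hypersurface with unit normal $\N$ and shape operator $A=-\overline\nabla\N$. Its boundary $\Sigma$ bounds a relatively compact open convex domain $D$ of $P\cap U$. We write $S_j=\binom njH_j$ for the elementary symmetric functions of the eigenvalues of $A$, and we assume that $H_r$ is a nonzero constant for some $2\leq r\leq n$.

Central projection gives a chart $(y_1,\dots,y_{n+1})$ of $U$ onto an open convex subset of $\Rn$, in which geodesics are straight and the points above $P$ are those with $y_{n+1}>0$. Such a chart changes the second fundamental form of a hypersurface only by a positive factor.

Let $\Gamma_r$ be the component of $\{S_r>0\}$, in the space of symmetric matrices, that contains the positive definite ones. We quote two classical facts.
\begin{itemize}
\item[(G)] \cite{Ga} The cone $\Gamma_r$ is convex. On it $S_1,\dots,S_r$ are positive, and the Newton transformation $T_{r-1}=\partial S_r/\partial A$ is positive definite.
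\item[(T)] \cite{Kor} Let two hypersurfaces with shape operators in $\Gamma_r$ and the same constant $H_r$ pass through $p$ with the same unit normal. If one lies on one side of the other near $p$, they coincide near $p$. The same is true of their parts in a closed half-space whose boundary meets them orthogonally at $p$.
\end{itemize}
Fact (T) is Hopf's maximum principle and boundary lemma for the difference of two graphs, which by (G) solves a linear elliptic equation.

\begin{lemma}\label{trace}
We can choose $\N$ so that $A\in\Gamma_r$ everywhere. The second fundamental form then has positive trace on every hyperplane of every $T_pM$.
\end{lemma}

\begin{proof}
Since $H_r\neq0$, we have $M\not\subset P$. So for one choice of sign and small $\varepsilon>0$, the maximum of $\pm y_{n+1}+\varepsilon|y|^2$ on $M$ is attained off $\Sigma$. There $M$ touches an enclosing sphere of the chart, and $A$ is positive definite for one choice of $\N$. As $S_r$ is constant and $M$ is connected, $A$ stays in $\Gamma_r$. Now $S_1>0$ and $S_1^2=|A|^2+2S_2>|A|^2$. Hence, for a unit vector $e$, the trace on $e^\perp$ is $S_1-\g{Ae}{e}>0$.
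\end{proof}

\section{Transversality and the enclosed domain}

Let $\eta$ be the inner unit normal of $\Sigma$ in $P$, and $A_\Sigma\geq0$ the corresponding shape operator. Since $P$ is totally geodesic,
\begin{equation}\label{meusnier}
\g{AX}{X}=\g{\N}{\eta}\g{A_\Sigma X}{X},\qquad X\in T\Sigma .
\end{equation}
Taking the trace and using Lemma \ref{trace}, we get
\begin{equation}\label{sign}
\g{\N}{\eta}>0\quad\text{along }\Sigma .
\end{equation}
In particular $M$ is transverse to $P$ along $\Sigma$. As $\Sigma$ is connected, we may assume that a collar of $\Sigma$ in $M$, with $\Sigma$ removed, lies above $P$.

Let $M_0$ be the component of $M\setminus\Db$ containing this collar. It is a connected hypersurface without boundary, and it is closed in $U\setminus\Db$. The latter has the homotopy type of $\mathbb S^n$ and so is simply connected. Therefore $M_0$ separates $U\setminus\Db$ into two components, one on each of its sides. One of them contains the complement of the convex hull of $M$. We call the other one $\Omega$, and introduce the compact sets
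\[
K=\overline\Omega,\qquad F=\overline{M_0}\subset M\cap K .
\]
Note that $\partial K\setminus\Db=F\setminus\Db=M_0$.

\begin{proposition}\label{domain}
The domain $\Omega$ has the following properties.
\begin{itemize}
\item[(i)] Along $M_0$, the normal $\N$ points into $\Omega$.
\item[(ii)] Near $\Sigma$, $\Omega$ is the wedge above $P$ between $M$ and $D$. Its angle is less than $\pi$.
\item[(iii)] Each point of $D$ has a neighbourhood whose part above $P$ lies in $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
We work in the chart. A highest point of $F$ belongs to $M_0$, and all higher points of $U$ are outside $\Omega$. The downward normal there points into $\Omega$ and gives a nonnegative second fundamental form. Since $S_1>0$, this normal is $\N$. As $M_0$ is connected, (i) follows.

Near $\Sigma$, the set $M\cup\Db$ bounds two wedges. By \eqref{sign}, $\N$ points into the one lying above $P$. This gives (ii).

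For (iii), take any compact convex $D'\subset D$ with boundary close to $\Sigma$. By (ii), $\partial D'\times\{t\}\subset\Omega$ for all small $t>0$. Suppose that, for such a $t$, the compact set $(D'\times\{t\})\setminus\Omega$ is nonempty, and let $p$ maximize $y_1$ on it. Then $p$ is interior to $D'\times\{t\}$, and the points of this slice with larger $y_1$ are in $\Omega$. So $p\in M_0$, and the $(n-1)$-plane $\{y_1=y_1(p),\ y_{n+1}=t\}$ lies in $K$ near $p$. This plane is therefore tangent to $M$ at $p$, and by (i) the second fundamental form is nonpositive on it. This contradicts Lemma \ref{trace}.
\end{proof}

\section{The reflection method}\label{reflection}

A \emph{half-space} $Q$ is a component of the complement of a complete totally geodesic hypersurface. We write $\sigma$ for the reflection in $\partial Q$, and $v$ for the unit normal of $\partial Q$ pointing into $Q$. We call $Q$ \emph{vertical} if $\partial Q\perp P$, in which case $\sigma$ preserves $x_{n+1}$. We say that $Q$ \emph{folds} if
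\[
\sigma(K\cap Q)\subset K .
\]
A limit of half-spaces that fold also folds. A \emph{contact point} is a point $p\in F\cap Q$ with $\sigma p\in F$, or a point $p\in F\cap\partial Q$ with $\g{\N}{v}\geq0$. Let $Z(Q)$ consist of the contact points and their mirror images.

\begin{lemma}\label{open}
Suppose that $Q$ folds.
\begin{itemize}
\item[(a)] If $K\cap\overline Q$ and its mirror image miss $\Db$, all half-spaces near $Q$ fold.
\item[(b)] If $Q$ is vertical and $Z(Q)$ misses $\Db$, all vertical half-spaces near $Q$ fold.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $Z=Z(Q)\subset M_0$. We first show that $Z$ is empty. It is compact, because if contact points $p_k\in Q$ tend to $p\in\partial Q$, then the chords from $\sigma p_k$ to $p_k$ show that $v\in T_pM$.

Let $q\in Z\setminus Q$. Near $q$, the sets $K$ and $\sigma K$ are smooth domains bounded by $M$ and $\sigma M$, and outside $Q$ we have $\sigma K\subset K$. If $q\notin\partial Q$, this inclusion makes their inner normals agree at $q$. If $q\in\partial Q$, it gives $\g{\N}{v}\leq0$, so $\g{\N}{v}=0$ and the normals agree again. By (T), $M$ and $\sigma M$ coincide near $q$ outside $Q$. Applying $\sigma$, we see that they coincide, together with their normals, near every point of $Z$. Thus $Z$ is open and closed in $M$. Since it misses $\Sigma$, it is empty.

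Now suppose that half-spaces $Q_k\to Q$, vertical in case (b), do not fold. As $\Omega\setminus P$ is dense in $K$, there are points $p_k\in(\Omega\setminus P)\cap Q_k$ with $\sigma_kp_k\notin K$. We may assume $p_k\to p\in K\cap\overline Q$, and we will show that $p$ is a contact point. The short geodesic segments used below miss $\Db$: in case (a) they shrink to $p$ or $\sigma p$, and in case (b) their ends lie on the same side of $P$. So they can meet $\partial K$ only in $M_0$.

If $p\in\partial Q$, the segment from $\sigma_kp_k$ to $p_k$ first meets $K$ at a point of $M_0$, where its direction has nonnegative product with $\N$. These directions tend to $v$. Hence $p\in F$ and $\g{\N}{v}\geq0$ at $p$.

If $p\in Q$, put $p_k'=\sigma\sigma_kp_k$, which tends to $p$. Since $Q$ folds, $\sigma p_k\in K$ and $p_k'\notin K$ for large $k$. So the segment from $p_k$ to $p_k'$ and its mirror image both join $K$ to its complement, and both meet $M_0$. Hence $p,\sigma p\in F$.

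In either case $Z\neq\emptyset$, a contradiction.
\end{proof}

\section{Confinement to a half-space}

Let $\mathcal V$ be the set of vertical half-spaces whose closures miss $\Db$.

\begin{theorem}\label{oneside}
Every $Q\in\mathcal V$ folds. Moreover $M=F$, and $M\setminus\Sigma$ and $\Omega$ lie above $P$.
\end{theorem}

\begin{proof}
Call $Q\in\mathcal V$ \emph{good} if it folds and $\sigma(K\cap Q)$ misses $D$. This is a closed condition in $\mathcal V$, since vertical reflections preserve $P$ and $D$ is open in $P$.

It is also open. Let $Q$ be good. Each point of $K\cap Q$ belongs to a small closed ball contained in $K\cap Q$, and the mirror image of that ball lies in $K$. By Proposition \ref{domain}(ii), no closed ball in $K$ meets $\Sigma$. Hence
\begin{equation}\label{miss}
\sigma(K\cap\overline Q)\subset K\setminus\Db .
\end{equation}
By Lemma \ref{open}(a) and compactness, the members of $\mathcal V$ near $Q$ are good.

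Next, each component of $\mathcal V$ has a good member. In $\Rn$ and $\Hn$, slide $\partial Q$ into $Q$ along a perpendicular geodesic of $P$ until $Q$ misses $K$. In $\Sn$ the set $\mathcal V$ is connected, because the linear forms in $x_0,\dots,x_n$ that are negative on $\Db$ form a convex set. After a rotation of $P$, write
\[
U=\{x_0+\lambda x_{n+1}>0\},\qquad Q_t=\{x_0+t\lambda x_{n+1}<0\},\quad 0\leq t\leq1 .
\]
On $K\cap\overline{Q_t}$ the function $\lambda x_{n+1}$ is positive, and the reflection $\sigma_t$ does not decrease it. So $K\cap\overline{Q_t}$ and its mirror image miss $P$. Since $Q_1$ misses $K$, Lemma \ref{open}(a) shows that every $Q_t$ folds, and $Q_0$ is a good member of $\mathcal V$. Thus, in all three spaces, every $Q\in\mathcal V$ is good and satisfies \eqref{miss}.

The set $E=(K\cap P)\setminus\Db$ is compact by Proposition \ref{domain}(ii). Suppose it is nonempty, and let $q\in E$ be nearest to a fixed point $o\in D$. As $\Db$ is convex, some $Q\in\mathcal V$ contains $q$. Then $\sigma q\in E$ by \eqref{miss}, and $\sigma q$ is nearer to $o$ because $o\notin\overline Q$. So $E$ is empty.

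It follows that the connected sets $\Omega$ and $M_0$ miss $P$, and so lie above it. By Proposition \ref{domain}(iii), $M_0$ does not accumulate on $D$. Hence $F=M_0\cup\Sigma$ is open and closed in $M$, and $M=F$.
\end{proof}

\section{A symmetry criterion}

On $P\cap\{x_0>0\}$ we use the coordinates $\xi=(x_1,\dots,x_n)$.

\begin{proposition}\label{criterion}
Suppose that $\Db\subset\{x_0>0\}$ and that $\xi(\Db)\subset\R^n$ is strictly convex. If the reflection $\sigma_0\colon x_1\mapsto-x_1$ preserves $\Sigma$, then it preserves $M$.
\end{proposition}

\begin{proof}
Consider the vertical half-spaces $Q_t=\{x_1>tx_0\}$ for $0\leq t\leq t_1$, where $t_1$ is slightly larger than $\max_{\Db}x_1/x_0$. Their reflections $\sigma_t$ change only $x_0$ and $x_1$. We claim that $Z(Q_t)$ misses $\Db$ when $t>0$.

Otherwise there is a contact point $p$ such that $p$ and $\sigma_tp$ are in $M\cap P=\Sigma$. We have $x_1(p)>0$. By strict convexity, the line through $\xi(p)$ parallel to the $x_1$-axis meets $\xi(\Sigma)$ only at $\xi(\sigma_0p)$ and $\xi(p)$, and it leaves $\xi(\Db)$ transversally at $\xi(p)$. If $p\in Q_t$, then $\sigma_tp=\sigma_0p\neq p$, which is impossible for two different reflections. If $p\in\partial Q_t$, then $d\xi(v)$ is a positive multiple of $\partial/\partial x_1$, so $\g{\eta}{v}<0$. By \eqref{sign},
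\[
\g{\N}{v}=\g{\N}{\eta}\g{\eta}{v}<0,
\]
and $p$ is not a contact point. This proves the claim.

Now $Q_{t_1}\in\mathcal V$ folds. By Lemma \ref{open}(b), so does every $Q_t$ with $t>0$, and hence so does $Q_0=\{x_1>0\}$. In the same way $\{x_1<0\}$ folds. Thus $\sigma_0$ preserves $K$, and therefore $M$, which is the closure of $\partial K\setminus P$.
\end{proof}

\begin{corollary}\label{caps}
If $\Sigma$ is a geodesic sphere, then $M$ is a spherical cap.
\end{corollary}

\begin{proof}
Place the centre of $D$ at $(1,0,\dots,0)$. Then $\xi(\Db)$ is a round ball, so $M$ is invariant under the group $O(n)$ acting on $(x_1,\dots,x_n)$. The axis enters $\Omega$ at the centre of $D$ and has to leave it through $M$. Being connected, $M$ is generated by one meridian starting on the axis.

Let $\rho=(x_1^2+\dots+x_n^2)^{1/2}$, and let $\kappa$ and $\mu$ be the principal curvatures along the meridian and the parallels. The Weingarten formula gives $(\rho\mu)'=\kappa\rho'$, so
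\[
\big(\rho^n(\mu^r-H_r)\big)'=\rho^{n-1}\rho'\big((n-r)\mu^r+r\mu^{r-1}\kappa-nH_r\big)=0 .
\]
As $\rho=0$ on the axis, $\mu^r=H_r\neq0$ throughout. The identity $nH_r=(n-r)\mu^r+r\mu^{r-1}\kappa$ then gives $\kappa=\mu$, so $M$ is totally umbilic.
\end{proof}

If instead $H_r=0$, the first step in the proof of Lemma \ref{trace} forces $M\subset P$, and then $M=\Db$.

\section{Symmetry in Euclidean and hyperbolic space}

\begin{theorem}\label{euclid}
If the ambient space is $\Rn$ and $\Sigma$ is strictly convex, then $M$ has all the symmetries of $\Sigma$.
\end{theorem}

\begin{proof}
Choose coordinates in which the given symmetry is $\sigma_0$. Since $\xi$ is an isometry, Proposition \ref{criterion} applies.
\end{proof}

In hyperbolic space, $\Sigma$ is \emph{horoconvex} if each of its points lies on the boundary of a horoball of $P$ containing $D$. Geodesic spheres have this property.

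\begin{theorem}\label{hyper}
If the ambient space is $\Hn$ and $\Sigma$ is horoconvex, then $M$ has all the symmetries of $\Sigma$.
\end{theorem}

\begin{proof}
Again let the symmetry be $\sigma_0$. A horoball of $P$ has the form $\{x_0\leq\ell(\xi)\}$ with $\ell$ affine, and $x_0=\sqrt{1+|\xi|^2}$ is a strictly convex function of $\xi$. So $\xi(\Db)$ is supported at each boundary point by a strictly convex set. It is therefore strictly convex, and Proposition \ref{criterion} applies.
\end{proof}

\section{Symmetry in the sphere}

\begin{theorem}\label{sphere}
If $M$ lies in an open hemisphere of $\Sn$ and $\Sigma$ is convex, then $M$ has all the symmetries of $\Sigma$.
\end{theorem}

\begin{proof}
A symmetry of $\Sigma$ preserves $D$. It therefore fixes the point $b\neq0$ of the convex hull of $\Db$ in $\R^{n+2}$ that is nearest to the origin. We have $b/|b|\in\Db$, and $\g{x}{b}\geq|b|^2$ on $\Db$. Moving $b/|b|$ slightly within the mirror, we obtain a fixed point $o\in D$ with $\g{x}{o}>0$ on $\Db$.

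Choose coordinates in which $o=(1,0,\dots,0)$ and the symmetry is $\sigma_0$. A hemisphere of $P$ supporting $\Db$ has $o$ in its interior, so it has the form $\{x_0\geq\ell(\xi)\}$ with $\ell$ linear. Since $x_0=\sqrt{1-|\xi|^2}$ is strictly concave, $\xi(\Db)$ is strictly convex as before, and Proposition \ref{criterion} applies.
\end{proof}

\section{A counterexample in hyperbolic space}

The last step in the proof of \cite[Theorem 10.1]{ALM} needs the reflected part of $D$ to stay in $D$ until the mirror reaches the position of symmetry. In hyperbolic space convexity does not ensure this, and the conclusion itself can fail.

\begin{theorem}\label{counter}
Let $2\leq r\leq n-1$. There is a compact embedded disc in $\Hn$ with constant $H_r>0$, bounded by a strictly convex hypersurface of a totally geodesic hyperplane, that is not invariant under one of the symmetries of its boundary.
\end{theorem}

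\begin{proof}
We cut long symmetric caps from thin convex tubes, and bifurcate from them along an odd eigenfunction.

\smallskip
\emph{Step 1: the tubes.}
Write the points of $\Hn$ as $(w\cosh s,w\sinh s,u)$, with $u\in\R^n$ and $w=\sqrt{1+|u|^2}$. The metric is $w^2ds^2+g$, where $g=|du|^2-dw^2$. For a hypersurface $C\subset\R^n$, the principal curvatures of $\R\times C$ are those of $C$ in the metric $g$, together with $-\N(\log w)$. Let $B=\{\omega\in\mathbb S^{n-1}:\omega_n\geq-1/2\}$ and take
\[
C=\{\varepsilon(\tau e_n+(1+f(\omega))\,\omega):\omega\in B\},\qquad|\tau|\leq1/4,
\]
where $f\in C^{2,\alpha}(B)$ vanishes on $\partial B$ and $\N$ is the inner normal.

The function $\varepsilon^rS_r$ of $\R\times C$ depends smoothly on $(\varepsilon,\tau,f)$, including at $\varepsilon=0$, where it is the Euclidean $S_r$ of the radial graph of $1+f$. At $\varepsilon=0$, $f=0$ its value is $\binom{n-1}{r}$, and its derivative in $f$ is $-\binom{n-2}{r-1}(\Delta+n-1)$. This operator is invertible: as $B$ lies strictly between a hemisphere and the whole sphere, $n-1$ lies strictly between the first two Dirichlet eigenvalues of $-\Delta$ on $B$. The implicit function theorem gives, for small $\varepsilon>0$, a solution $f=O(\varepsilon)$ of $S_r=\binom{n-1}{r}\varepsilon^{-r}$. It is smooth in $(\omega,\tau)$ by elliptic regularity.

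For small $\varepsilon$, all the principal curvatures of $\R\times C$ are positive. For $-\N(\log w)$ this follows from $\g{\tau e_n+\omega}{\omega}\geq3/4$. Put $h=u_n/w<1$ on $C$. Since $h/\varepsilon$ is $C^2$-close to $\tau+\omega_n$, the function $h$ is negative on $\partial C$, and its only critical point is a nondegenerate positive maximum. Let $C_c=\{h\geq c\}$.

The linearization of $S_r$ under normal variations in $\Hn$ is \cite{Re}
\[
J\phi=\operatorname{div}(T_{r-1}\nabla\phi)+\operatorname{tr}\big(T_{r-1}(A^2-I)\big)\phi .
\]
On $\R\times C$ it has the form $J=a(\partial_s^2-\mathcal L)$. Here $a$ is a positive function on $C$, and $\mathcal L$ is an elliptic operator on $C$, symmetric for the measure $aw\,dC$. Let $\beta(\tau)$ be the first Dirichlet eigenvalue of $\mathcal L$ on $C_0$. As $\varepsilon\to0$, the normalized quadratic form of $\mathcal L$ tends to that of $-\Delta-(n-1)$, and $C_0$ tends to the cap $\{\omega_n\geq-\tau\}$. Comparing this cap with a hemisphere, we can fix $\varepsilon$ so that
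\[
\beta(-1/4)>0>\beta(1/4).
\]

\smallskip
\emph{Step 2: the caps.}
For large $L$, the totally geodesic hyperplane $\{x_0=x_{n+1}\cosh L\}$ cuts from $\R\times C$ the disc
\[
M_\tau=\{(s,u):\cosh s\leq h(u)\cosh L\}.
\]
The cut is transverse, because the only critical point of $h/\cosh s$ in $\{h>0\}$ is its maximum. By \eqref{meusnier}, $\partial M_\tau$ has definite second fundamental form in the hyperplane. It is thus strictly convex, by Hadamard's theorem in the projective chart. The reflection $s\mapsto-s$ is a symmetry of $\partial M_\tau$ and of $M_\tau$.

Define $L'=L-O(\log L)$ by $\cosh L'=L^{-3}\cosh L$. Then
\[
[-L',L']\times C_{L^{-3}}\ \subset\ M_\tau\ \subset\ [-L,L]\times C_0 .
\]
For small $c$, the discs $C_c$ vary smoothly with $(\tau,c)$. So, uniformly in $\tau$, the first eigenvalue of $\mathcal L$ on $C_c$ is $\beta(\tau)+O(c)$, and its distance from the second is bounded below. Separating variables on the two products, we find that the first three Dirichlet eigenvalues of $-a^{-1}J=-\partial_s^2+\mathcal L$ on $M_\tau$ satisfy
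\[
\lambda_j(\tau)=\beta(\tau)+\Big(\frac{j\pi}{2L}\Big)^2+o(L^{-2}),\qquad j=1,2,3,
\]
uniformly in $\tau$. The same comparison, restricted to functions odd in $s$, shows that the lowest odd eigenvalue has the expansion with $j=2$.

Fix $L$ large. Then $\lambda_2(\tau)$ is simple, its normalized eigenfunction $\psi_\tau$ is odd and can be chosen smooth in $\tau$, and $\lambda_2(-1/4)>0>\lambda_2(1/4)$. Choose a compact interval $\mathcal I$ on which $|\lambda_2|<L^{-2}$, and at whose ends $\lambda_2$ has opposite signs. On $\mathcal I$ we have $\lambda_1<0<\lambda_3$.

\smallskip
\emph{Step 3: bifurcation.}
We use the standard reduction at a simple eigenvalue (compare \cite{CR}). For small $\phi\in C^{2,\alpha}(M_\tau)$ vanishing on the boundary, let $\Phi_\tau(\phi)$ be $a^{-1}$ times the difference between the $S_r$ of the normal graph of $\phi$ and that of $M_\tau$. Consider the equation
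\[
t^{-1}\Phi_\tau\big(t(\psi_\tau+\chi)\big)=m\,\psi_\tau .
\]
The unknowns are $m\in\R$ and $\chi\in C^{2,\alpha}(M_\tau)$, which vanishes on the boundary and is orthogonal to $\psi_\tau$ in $L^2(a\,dM_\tau)$. The equation extends smoothly to $t=0$, where it reads
\[
a^{-1}J\chi-m\psi_\tau=\lambda_2(\tau)\psi_\tau .
\]
Since $\lambda_1<0<\lambda_3$, the left side is an isomorphism from the pairs $(\chi,m)$ onto $C^\alpha(M_\tau)$, and the solution is $(0,-\lambda_2(\tau))$. By the implicit function theorem, there are solutions $(\chi,m)$ depending continuously on $\tau\in\mathcal I$ and on small $t$.

Fix a small $t\neq0$. Then $m$ has opposite signs at the ends of $\mathcal I$, so it vanishes at some $\tau$. The graph of $\phi=t(\psi_\tau+\chi)$ is an embedded disc with the same boundary and the same constant $H_r$ as $M_\tau$, and it is smooth by elliptic regularity. If it were invariant under $s\mapsto-s$, then $\phi$ would be even. But $\phi$ is not orthogonal to the odd function $\psi_\tau$.
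\end{proof}

\end{document}
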